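\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\renewcommand{\th}{\theta}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title[Quasi-squares in model spaces]{Quasi-squares in model spaces:\\ the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A quasi-square of a function $f$ in the model space $K^p_\th$ is a function $g\in K^{p/2}_\th$ with $|g|\ge|f|^2$ and $\|g\|_{p/2}\le C\|f\|_p^2$. Dyakonov proved that quasi-squares exist when $2<p<\infty$, and that they may fail to exist when $p=2$. We determine all the pairs $(\th,p)$, $0<p<\infty$, for which they exist. The obstruction can always be detected by point evaluations at the zeros of $\th$. For $p>2$ we also make the constant independent of $\th$ and find its optimal order of magnitude.
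\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disk, $\T$ its boundary and $m$ the normalized arc length on $\T$. For $a\in\D$ we put
$$k_a(z)=\frac1{1-\ov az},\qquad b_a(z)=\frac{z-a}{1-\ov az}.$$
Suppose we wish to dominate $|k_a|^2$ on $\T$ by a multiple of $k_a$. The best choice is $k_a/(1-|a|)$. Its $L^{p/2}$ norm is comparable to $\|k_a\|_p^2$, uniformly in $a$, only when $p>2$. For smaller $p$ the majorant decays too slowly, and more poles are needed to repair it. The theme of this paper is that, in any model space, a local shortage of poles is the only obstacle to dominating squares.

Throughout, $\th$ is a nonconstant inner function and $H^p$ is the Hardy space. The {\it model space} is $K^p_\th=H^p\cap\th\ov{zH^p}$ when $p\ge1$. For $0<p<1$ we follow Aleksandrov \cite{A} and define $K^p_\th$ as the closure of $K^2_\th$ in $H^p$. We say that $K^p_\th$ {\it admits quasi-squares} if there is a constant $C$ such that for every $f\in K^p_\th$ one can find $g\in K^{p/2}_\th$ with
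\begin{equation}\label{qs}
|g|\ge|f|^2\quad\text{a.e. on }\T,\qquad\|g\|_{p/2}\le C\|f\|_p^2.
\end{equation}
The infimum of such $C$ is denoted by $Q_p(\th)$. If we choose $g$ for one $f$ on each complex line and extend by homogeneity, we get a map $S$ with $|Sf|\ge|f|^2$ and $|S(\la f)|=|\la|^2|Sf|$. Such maps are called {\it superquadratic} in \cite{D}.

The notion is due to Dyakonov \cite{D}. His main theorem gives
\begin{equation}\label{old}
Q_p(\th)\le B_p\left(\frac{1+|\th(0)|}{1-|\th(0)|}\right)^2,\qquad2<p<\infty,
\end{equation}
where $B_p=1+\max\{\tan\frac\pi p,\cot\frac\pi p\}$. He also showed that $Q_2(\th)$ is not bounded in $\th$, and is infinite for some $\th$.

The last example comes from the theory of embeddings. Let $\mathcal C_p(\th)$ be the class of positive measures $\mu$ on $\D$ for which $K^p_\th$ embeds boundedly in $L^p(\mu)$. Quasi-squares force $\mathcal C_{p/2}(\th)\subset\mathcal C_p(\th)$. Aleksandrov \cite{A} proved that the embedding classes are independent of $p$ precisely when $\th$ is one-component, and his examples show how irregular the dependence can be otherwise, notably at the exponents $1,\frac12,\frac13,\dots$. Recently Looi \cite{L} and Ma \cite{M} settled a conjecture from \cite{BBK} by proving that the classes for the exponents $1$ and $2$, taken for $\th^2$ and for measures on $\T$, coincide only if $\th$ is one-component. These results concern equality of classes. They do not decide when quasi-squares exist.

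Our main result does. {\it For every $0<p<\infty$, the space $K^p_\th$ admits quasi-squares if and only if $\mathcal C_{p/2}(\th)\subset\mathcal C_p(\th)$, and it suffices to test this inclusion, uniformly, on point masses at the zeros of $\th$.} We also compute what the test says. For $p=2$ it reads
$$\sup\{|a|(1-|a|^2)|\th'(a)|:\ \th(a)=0\}<1.$$
For $p<2$ with $2/p\notin\N$, it says that the zeros do not form asymptotically isolated groups of at most $2/p$ points. The exponents $p=2/N$ behave differently according to the parity of $N$. For instance, {\it the Blaschke product with zeros $1-2^{-k^2}$ admits quasi-squares if and only if $2/p$ is not an odd integer.}

For $p>2$ we remove $\th(0)$ from \eqref{old} and lower $B_p$. We show that $Q_p:=\sup_\th Q_p(\th)$ is of the order $p/(p-2)$. In particular it stays bounded as $p\to\infty$, whereas $B_p\to\infty$.

Section 2 contains three lemmas. The theorems are stated in Section 3, where the range $p>2$ is treated. Section 4 deals with $p=2$, and Sections 5--7 with $p<2$. Section 8 gives examples and the questions that remain.

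\section{Preliminaries}

For $g\in K^s_\th$ we write $\widetilde g=\ov z\,\ov g\th$; this is again in $K^s_\th$. We use the standard fact that $K^2_\th\cap H^s$ is dense in $K^s_\th$ for all $s<\infty$ (see \cite{CR}). If $g_i\in K^\infty_{\th_i}$ for $1\le i\le k$, then $g_1\cdots g_k\in K^\infty_{\th_1\cdots\th_k}$. Likewise $K^2_{\th_1}K^2_{\th_2}\subset K^1_{\th_1\th_2}$. The operator $T_{\ov h}$ is the Toeplitz operator with symbol $\ov h$, and $P_+$ is the Riesz projection.

The first lemma is a limiting form of Dyakonov's description of moduli in model spaces \cite{D2}.

\begin{lem}\label{outer}
Let $0<s<\infty$ and $g_1,g_2,\ldots\in K^s_\th$, not all null. If $U=(\sum|g_i|^2)^{1/2}$ is in $L^s$, then the outer function $[U]$ with modulus $U$ is in $K^s_\th$.
\end{lem}

\begin{proof}
For a finite family in $K^2_\th\cap H^s$, the function $\ov z\,\ov{[U]}\th=\sum g_i\widetilde g_i/[U]$ lies in the Smirnov class and in $L^2\cap L^s$. This proves the claim for such a family.

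If $U_j\to U$ in $L^s$ and $\log U_j\to\log U$ in $L^1$, then $[U_j]\to[U]$ in $H^s$, because the arguments converge in measure by Kolmogorov's theorem. Adjoin to the family the function $\epsilon(1-\ov{\th(0)}\th)\in K^\infty_\th$, whose modulus is bounded below. We may then pass to the limit three times: approximate finitely many $g_i$ from $K^2_\th\cap H^s$, let their number tend to infinity, and let $\epsilon\to0$.
\end{proof}

In particular, $g$ in \eqref{qs} can be taken outer when $f\ne0$, and then $|g|\ge|f|^2$ in $\D$.

For a zero $a$ of $\th$, put
$$\la_s(a)=\inf\{\|g\|_s^s:\ g\in K^s_\th,\ g(a)=1\},\qquad\eta(a)=1-|a|(1-|a|^2)|\th'(a)|.$$
Since $k_a\in K^2_\th$, we have $\la_2(a)=1-|a|^2$.

\begin{lem}\label{log}
If $\th(a)=0$, $g\in K^1_\th$ and $\Phi$ is in the unit ball of $H^\infty$, then
\begin{equation}\label{phi}
(1-|a|^2)|g(a)|\log\frac1{1-(1-\eta(a))|\Phi(a)|}\le\pi\int_\T|g\Phi|\,dm.
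\end{equation}
Moreover, $\la_1(a)\asymp(1-|a|)\log(e/\eta(a))$, with absolute constants.
\end{lem}

\begin{proof}
Let $\chi=z\th/b_a$, so that $r:=|\chi(a)|=1-\eta(a)$. We may assume $\chi(a)\Phi(a)\ge0$. For $0<t<1$ the function $u=-\log(1-t\chi\Phi)$ belongs to $\chi H^\infty$. Hence
$$\int gz\ov b_a\,u\,dm=(1-|a|^2)g(a)u(a),\qquad\int gz\ov b_a\,\ov u\,dm=\int g\ov\th\,\ov{(u/\chi)}\,dm=0.$$
Subtract, use $|u-\ov u|\le2\arcsin|\Phi|\le\pi|\Phi|$, and let $t\to1$. This gives \eqref{phi}.

The lower bound for $\la_1(a)$ follows from \eqref{phi} with $\Phi=1$ and from $(1-|a|^2)|g(a)|\le\|g\|_1$. For the upper bound take $g=k_a^2(1-\ov{\chi(a)}\chi)$. It is in $K^\infty_\th$, since $\widetilde g=k_a(\chi-\chi(a))/(z-a)$. As $\chi$ carries harmonic measure at $a$ to harmonic measure at $\chi(a)$,
$$\frac{\|g\|_1}{g(a)}=(1-|a|^2)\int_\T\frac{dm(\xi)}{|1-r\xi|}\asymp(1-|a|)\log\frac e{\eta(a)}.\qedhere$$
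\end{proof}

The next inequality is needed only for $p=1$. The use of Earl's theorem to estimate a Gram matrix is familiar from the theory of thin sequences; see \cite{GMPW}.

\begin{lem}\label{hardy}
There are absolute constants $\eta_0>0$ and $C$ such that
$$\sum_{\th(a)=0,\ \eta(a)\le\eta_0}\la_1(a)|g(a)|\le C\|g\|_1,\qquad g\in K^1_\th.$$
\end{lem}

\begin{proof}
Let $A$ be a finite set of zeros with $\eta(a)\le\eta_0$; they are simple. Split it into the sets $A_j=\{a\in A:2^{-j-1}<\eta(a)\le2^{-j}\}$. Given numbers $c_a$, put
$$x_j=\sum_{A_j}c_a\frac{k_a}{\|k_a\|_2},\qquad\gamma_j^2=\sum_{A_j}|c_a|^2.$$
Earl's theorem \cite{E} says that a sequence with $\inf_a\prod_{a'\ne a}|b_{a'}(a)|\ge d$ has $H^\infty$ interpolation constant at most $(1+\sqrt{1-d^2})^2/d^2$. Thus $A_j$ has interpolation constant $M_j\le1+C2^{-j/2}$. Interpolating signs by functions $h$, applying $T_{\ov h}$ and averaging over the signs, we get $\gamma_j/M_j\le\|x_j\|_2\le M_j\gamma_j$, for any choice of the $c_a$.

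Let $\psi_j=\th/\prod_{A_j}b_a$. On $A_j$ we have $|\psi_j|\ge1-2^{-j}$. So the projection of $x_j$ onto $K^2_{\psi_j}$ has squared norm
$$\|x_j\|_2^2-\|T_{\ov\psi_j}x_j\|_2^2\le\big(M_j^2-(1-2^{-j})^2M_j^{-2}\big)\gamma_j^2\le C2^{-j/2}\gamma_j^2.$$
For $i\ne j$ we have $x_i\in K^2_{\psi_j}$, and by symmetry $|\langle x_i,x_j\rangle|\le C2^{-(i+j)/8}\gamma_i\gamma_j$. Consequently
$$\Big\|\sum_jx_j\Big\|_2^2\ge\sum_A\big(1-C\eta(a)^{1/8}\big)|c_a|^2.$$
For small $\eta_0$ the weights on the right are positive. The inequality is then exactly the Pick condition (see \cite{AM}) for the existence of $\Psi_a\in H^\infty$, $a\in A$, with
$$\sum_A|\Psi_a|^2\le1,\qquad\Psi_a(a)^2=1-C\eta(a)^{1/8},\qquad\Psi_a(a')=0\quad(a'\ne a).$$
Apply \eqref{phi} with $\Phi=\Psi_a^2$ and sum over $a$. If $\eta_0$ is small, the logarithm in \eqref{phi} is at least a constant times $\log(e/\eta(a))$.
\end{proof}

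\section{Main result}

For $\Omega\subset\C$, let $\deg(\th,\Omega)$ be the least degree of a finite Blaschke product $B$ dividing $\th$ such that $|\th/B|\ge\frac12$ on $\Omega\cap\D$. It is $\infty$ if there is no such $B$. Define
\begin{align*}
\nu(\th)&=\sup_{L>1}\ \liminf_{t\to0}\ \deg\big(\th,\{z:|z-\ze|<Lt\}\big),\\
\nu^*(\th)&=\sup_{L>1}\ \liminf_{t\to0}\ \deg\big(\th,\{z:t/L<|z-\ze|<Lt\}\big).
\end{align*}
Here $t=|a-\ze|$, and the lower limits are taken over all zeros $a$ of $\th$ and all $\ze\in\T$. Both numbers are $\infty$ if $\th$ has finitely many zeros. Thus $\nu$ is the least size of asymptotically isolated groups of zeros, and $\nu^*=1$ means that arbitrarily wide annuli contain a single zero and essentially nothing else.

\begin{thm}\label{main}
Let $\th$ be a nonconstant inner function and $0<p<\infty$. The following are equivalent.

{\rm(i)} $K^p_\th$ admits quasi-squares.

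{\rm(ii)} $\mathcal C_{p/2}(\th)\subset\mathcal C_p(\th)$.

{\rm(iii)} There is $C$ such that $\la_{p/2}(a)\le C\la_p(a)$ for all zeros $a$ of $\th$.

{\rm(iv)} One of the following holds, with $a$ ranging over the zeros of $\th$:

\quad{\rm(a)} $p>2$;

\quad{\rm(b)} $p=2$ and $\inf_a\eta(a)>0$;

\quad{\rm(c)} $p<2$, $p\ne1$, $\nu(\th)>2/p$, and also $\nu^*(\th)>1$ if $2/p$ is an odd integer;

\quad{\rm(d)} $p=1$ and $\la_{1/2}(a)\le C(1-|a|)\log(e/\eta(a))$ for some $C$ and all $a$.
\end{thm}

In case (a) we have a quantitative statement. Put $I(s)=\int_\R(1+x^2)^{-s/2}dx$.

\begin{thm}\label{const}
{\rm(A)} There is a superquadratic map $S$ on $H^2$ such that $Sf$ is outer for $f\ne0$, and $S(K^p_\th)\subset K^{p/2}_\th$ for every $\th$ and every $2<p<\infty$. For $f\in H^p$ it satisfies $\|Sf\|_{p/2}\le B'_p\|f\|_p^2$, where
$$B'_p=\sec\tfrac\pi p\quad(2<p\le4),\qquad B'_p=\big(2+\cot^2\tfrac\pi p\big)^{1/2}\quad(p>4).$$

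{\rm(B)} We have $Q_p\ge(I(p/2)/I(p))^{2/p}$ for $p>2$, and $\sup_{4\le p<\infty}Q_p<\infty$. Consequently,
$$Q_p\asymp\frac p{p-2},\qquad Q_4=\sqrt2,\qquad\lim_{p\downarrow2}\,(p-2)Q_p=\frac4\pi.$$
\end{thm}

Note that $B'_p<B_p$ for all $p>2$. From now on $q=p/2$.

\begin{proof}[Proof of Theorem \ref{const}]
(A) Let $u=|f|^2$, let $v$ be its harmonic conjugate, and let $c=\int u\,dm$. The function $F=u+iv$ is the quasi-square used in \cite{D}. We let $Sf$ be the outer function with
$$|Sf|^2=|F|^2+c^2=\tfrac12\big(|g_1|^2+|g_2|^2\big),\qquad g_1=F+c,\quad g_2=\frac{F-c}z.$$
If $f\in K^p_\th$ with $p>2$, then $g_1,g_2\in H^q$ and
$$\ov z\,\ov g_1\th=2f\widetilde f-\th g_2,\qquad\ov z\,\ov g_2\th=2zf\widetilde f-\th g_1.$$
Hence $g_1,g_2\in K^q_\th$, and $Sf\in K^q_\th$ by Lemma \ref{outer}.

For $q>2$, use $\|Sf\|_q^2\le\|u\|_q^2+\|v\|_q^2+c^2$ and Pichorides' bound $\|v\|_q\le\cot\frac\pi{2q}\|u\|_q$ from \cite{P}. For $1<q\le2$ put $\gamma=\pi/(2q)$. We use the inequality behind the Verbitsky--Ess\'en theorem \cite{V,Es}:
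\begin{equation}\label{ve}
1\le\sec^q\gamma\,\cos^qx-\tan\gamma\,\cos qx,\qquad|x|\le\pi/2.
\end{equation}
To check it, note that equality holds at $x=\gamma$. On $(0,\pi/2)$ the derivative of the right side has the sign of $h(x)-h(\gamma)$, where $h(x)=\sin qx/(\cos^{q-1}x\sin x)$. The function $h$ is nondecreasing, since $h'/h=q\cot qx+(q-1)\tan x-\cot x$ is concave in $q$ and vanishes for $q=1$ and $q=2$.

Take $x=\arg F$ in \eqref{ve}, multiply by $|F|^q$ and integrate. Since $\int F^qdm=c^q$ and $\tan\gamma\ge1$,
$$\|Sf\|_q^q\le\|F\|_q^q+c^q\le\sec^q\gamma\,\|u\|_q^q.$$

(B) For $\th=b_a$ and $f=k_a$ with $0<a<1$, the best $g$ is $k_a/(1-a)$. As $a\to1$ we have $\|k_a\|_s^s\sim(2\pi)^{-1}I(s)(1-a)^{1-s}$ for $s>1$. This gives the lower bound.

For the upper bound we use a theorem of Kislyakov and Zlotnikov \cite[Theorem 2.1]{KZ}, applied to the modules $H^\infty$ and $\th\ov{zH^\infty}$. It says that if $f\in K^2_\th$ and $f=f_0+f_1$ with $f_1\in L^\infty$, then there is $h\in K^\infty_\th$ with $\|h\|_\infty\le A\|f_1\|_\infty$ and $\|f-h\|_2\le A\|f_0\|_2$. The constant $A$ in their proof does not depend on $\th$.

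Let $p\ge4$ and $f\in K^p_\th$. For $j\in\Z$ let $h_j$ correspond to $f_1=f\mathbf 1_{\{|f|\le2^j\}}$, and put $d_j=h_{j+1}-h_j$. Then $|d_j|\le3A2^j$ and $\|d_j\|_2^2\le4A^2\int_{|f|>2^j}|f|^2dm$. Set
$$U^2=\sum_j4^j|d_j|^2,\qquad V=\sum_j2^{j(p-2)}|d_j|^2,$$
so that $\int V\,dm\le8A^2\|f\|_p^p$. For every $N\in\Z$,
$$|f|\le A2^N+2^{1-N}U,\qquad U^2\le A^216^N+2^{-N(p-4)}V.$$
Choosing $N$ pointwise gives $|f|^2\le CU$ and $U\le CV^{2/p}$ with an absolute $C$. By Lemma \ref{outer}, $C[U]$ is a quasi-square with an absolute constant.

The last three assertions follow from (A) and from $I(2)=\pi$, $I(4)=\pi/2$, and $I(q)\sim2/(q-1)$ as $q\downarrow1$.
\end{proof}

We turn to Theorem \ref{main}. The implication (i)$\Rightarrow$(ii) follows by taking $g$ outer. If (iii) fails, choose zeros with $\la_q(a_k)\ge4^k\la_p(a_k)$. The measure with masses $2^{-k}\la_q(a_k)$ at the points $a_k$ is in $\mathcal C_q(\th)$ but not in $\mathcal C_p(\th)$. So (ii)$\Rightarrow$(iii). For $p=1$ and $p=2$, Lemma \ref{log} shows that (iii) is the same as (iv). It remains to prove that each of (b), (c), (d) implies (i), and that (iii) implies (c) when $p<2$, $p\ne1$.

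\section{The endpoint case $p=2$}

Assume (b). If $\th$ has degree one, then $K^2_\th$ is one-dimensional and (i) is trivial. Otherwise (b) implies the hypothesis of the next lemma.

\begin{lem}\label{split}
Suppose $(1-|a|^2)|\th'(a)|\le\kappa<1$ at all zeros $a$ of $\th$. Then $\th=\th_1\th_2$ with inner functions $\th_i$ such that $\sup\{|\th_i(z)|:|\th(z)|\le1/e\}<1$ for $i=1,2$.
\end{lem}

\begin{proof}
Let $(a_j)_{j\in J}$ be the zeros, with multiplicity, and let $\sigma$ be the singular factor. The kernel $\Gamma(z,w)=\min\{1,-\log|b_w(z)|\}$ is symmetric, superharmonic in $z$, and comparable to $1-|b_w(z)|^2$. In particular $\sum_j\Gamma(z,a_j)<\infty$.

There is a partition $J=J_1\cup J_2$ such that, for each $j$, at least half of the sum $\sum_{k\ne j}\Gamma(a_j,a_k)$ comes from the class not containing $j$. For finite $J$, this is the usual maximal cut: maximize $\sum_{J_1\times J_2}\Gamma(a_j,a_k)$. For infinite $J$, use a diagonal argument and dominated convergence.

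Let $\th_i$ be a square root of $\sigma$ times the Blaschke product corresponding to $J_i$. Put
$$U_i=-\tfrac12\log|\sigma|+\sum_{k\in J_i}\Gamma(\cdot,a_k),\qquad U=U_1+U_2.$$
By hypothesis, $U(a_j)-1\ge\min\{1,-\log\kappa\}$. For $j\in J_1$ we also have $U_2(a_j)\ge\frac12(U(a_j)-1)$, so $U(a_j)\le CU_2(a_j)$. By Harnack's inequality and the comparison for $\Gamma$, we get $U\le C'U_2$ on the disks $\{|b_{a_j}|\le1/e\}$, $j\in J_1$.

A finite sum of terms $\Gamma(\cdot,a_j)$ with $j\in J_1$ vanishes on $\T$ and is harmonic off the corresponding disks. Since $U_2$ is nonnegative and superharmonic, the sum is at most $C'U_2$ throughout $\D$. Hence $U_1\le(C'+1)U_2$, and the same holds with the indices exchanged. If $|\th(z)|\le1/e$, then $U(z)\ge1$, so $-\log|\th_i(z)|\ge U_i(z)\ge1/(C'+2)$.
\end{proof}

Fix $i$ and let $R$ be the restriction of $T_{\ov\th_i}$ to $K^2_\th$; it is a contraction. For $|\alpha|=1$, the lemma and the corona theorem give $x,y\in H^\infty$ with $(\th_i-\alpha)x+\th y=1$. Then $T_{\ov x}$ inverts $R-\ov\alpha$ on $K^2_\th$. So the spectral radius of $R$ is less than $1$, and $\|R^j\|\le Cr^j$ for some $0<r<1$.

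Every $f\in K^2_\th$ has the expansion $f=\sum_{j\ge0}\th_i^jf_j$, where $f_j$ is the projection of $R^jf$ onto $K^2_{\th_i}$. Therefore
$$|f|^2\le\frac1{1-r}\sum_jr^{-j}|f_j|^2=|g_i|^2\quad\text{on }\T,$$
with $g_i\in K^2_{\th_i}$ by Lemma \ref{outer}, and $\|g_i\|_2\le C(1-r)^{-1}\|f\|_2$. The product $g_1g_2\in K^1_\th$ is the required quasi-square. This proves (b)$\Rightarrow$(i).

\section{Small exponents: the tools}

In Sections 5--7 we have $0<p<2$ and $n=\lfloor1/q\rfloor+1\ge2$. Implied constants may depend on $p$ and $\th$. For $z,w$ in the closed disk put $\de(z,w)=|1-\ov zw|$. This function satisfies the triangle inequality, and
$$\de(w,w)\le2\de(w,z),\qquad\de(x,w)=|x-w|\quad(x\in\T).$$
For a set or tuple $W$, we let $\diam W$ be the supremum of $\de(w,w')$ over $w,w'\in W$, the case $w=w'$ included.

Put $\ep=1/(10n^2)$. Call $w\in\D$ {\it diffuse} if $|\th(w)|<\frac12$ and $|b_a(w)|\ge e^{-\ep}$ for all zeros $a$ of $\th$. Let $\Si$ be the multiset formed by the zeros of $\th$, with their multiplicities, together with the diffuse points and the origin, each with infinite multiplicity. Its elements, counted with multiplicity, are called {\it entries}. Tuples from $\Si$ always consist of distinct entries. By construction,
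\begin{equation}\label{near}
|\th(z)|<\tfrac12\ \Longrightarrow\ |b_w(z)|<e^{-\ep}\text{ for some }w\in\Si.
\end{equation}
For such $z$ and $w$ we have $|z-\ze|\asymp|w-\ze|$, uniformly in $\ze\in\T$.

\begin{lem}\label{atom}
For each tuple $W=(w_1,\dots,w_k)$ from $\Si$ with $k\le n$, there is $G_W\in K^\infty_\th$ with $|G_W(z)|\asymp\prod_i\de(w_i,z)^{-1}$ in $\D$. Suppose $k=\lfloor1/s\rfloor+1$. Let $D=\diam W$, and let $D'$ be the least diameter of a $(k-1)$-subtuple. Then
\begin{equation}\label{cost}
\|G_W\|_s^s\lesssim\begin{cases}D^{1-ks}&\text{if }1/s\notin\N,\\ D^{1-ks}\log(eD/D')&\text{if }1/s\in\N.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Entries equal to $0$ can be discarded; if none remains, take $1-\ov{\th(0)}\th$. We factor $\th=\th_1\cdots\th_k$ at random. Each $\th_i$ gets a $k$th root of the singular factor. If $w_i$ is a zero, its Blaschke factor goes to $\th_i$. The other Blaschke factors are distributed independently and uniformly.

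Let $w_i$ be diffuse. Then $-\log|\th_i(w_i)|$ has mean $\mu\ge(\log2-n\ep)/n\ge1/(2n)$ and variance at most $\ep\mu$. It is less than $\mu/2$ with probability at most $8n\ep<1/n$. So some factorization has $|\th_i(w_i)|\le e^{-1/(4n)}$ for all $i$. Take $G_W=\prod_ik_{w_i}(1-\ov{\th_i(w_i)}\th_i)$.

If $w_i$ is the entry of $W$ nearest to $x\in\T$, then $3|x-w_j|\ge|x-w_i|+\de(w_i,w_j)$ for all $j$. Hence
$$\|G_W\|_s^s\lesssim\sum_i\int_0^\infty\prod_j\big(\tau+\de(w_i,w_j)\big)^{-s}d\tau.$$
For fixed $i$, the largest of the numbers $\de(w_i,w_j)$ is at least $D/2$, and the second largest is at least $D'/2$. Replacing the others by $0$, we get \eqref{cost}.
\end{proof}

For $x\in\T$ let $\rho(x)=\inf_{w\in\Si}|x-w|\le1$, and let $Y=\{x\in\T:\rho(x)=0\}$. By \eqref{near}, $Y$ contains the boundary singularities of $\th$. So each $g\in K^2_\th$ extends meromorphically to $\C\setminus Y$ by the formula
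\begin{equation}\label{cont}
g(1/\ov z)=\ov{z\widetilde g(z)/\th(z)},\qquad z\in\D.
\end{equation}
Let $L_0=L_0(n)$ be a large constant. Call a radius $\tau<1/L_0$ {\it free} at $\ze\in\T$ if no entry satisfies $\tau/L_0\le|w-\ze|\le L_0\tau$. The next estimate is in the spirit of the Volberg--Treil embedding theorem \cite{VT}.

\begin{lem}\label{max}
Let $0<s<2$ and $g\in K^s_\th$. Then $g$ extends as above, and there is a function $g^\sharp$ on $\T$ with $\|g^\sharp\|_s\lesssim\|g\|_s$ such that, for $x,y,\ze\in\T$:

{\rm(a)} $|g(x)|\lesssim g^\sharp(y)$ if $x\notin Y$ and $|x-y|\le\rho(x)$;

{\rm(b)} $\max_{|z-\ze|=\tau}|g(z)|\lesssim g^\sharp(y)$ if $\tau$ is free at $\ze$ and $|y-\ze|\le4\tau$.
\end{lem}

\begin{proof}
Let $h$ be the sum of the radial maximal functions of $g$ and $\widetilde g$. Put $g^\sharp=(\mathcal Mh^{s/2})^{2/s}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. The norm bound is standard.

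Suppose first that $g\in K^2_\th$, and write $\tau=\rho(x)$ in case (a). By \eqref{near}, the point at which $g$ is evaluated is the center of a disk $\Delta$ of radius $\asymp\tau$ such that $|\th|\ge\frac12$ on $\Delta\cap\D$ and on the reflection of $\Delta\setminus\ov\D$. By \eqref{cont}, $|g(\xi)|\le2h(\xi/|\xi|)$ a.e. on $\Delta$. The mean value inequality for $|g|^{s/2}$ on $\Delta$ gives (a) and (b). It also shows that convergence in $H^s$ implies uniform convergence near each point of $\T\setminus Y$. The general case follows by density.
\end{proof}

Next we express $\nu$ and $\nu^*$ in terms of $\Si$. Call a pair $(a,\ze)\in\Si\times\T$ {\it $T$-isolated} if $t:=|a-\ze|\le e^{-T}$ and $a$ is the only entry in the annulus $\{te^{-T}<|z-\ze|<te^T\}$. Then $a$ is a simple zero.

\begin{lem}\label{dict}
We have $\nu^*(\th)=1$ if and only if $T$-isolated pairs exist for every $T$. For $1\le d\le n$, we have $\nu(\th)\ge d$ if and only if the following holds:

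$(\mathrm C_d)$ There is $C_0$ such that for each $w\in\Si$ at least $d$ entries $v$ satisfy $\de(w,v)\le C_0\de(w,w)$.
\end{lem}

\begin{proof}
Let $0\le r<R\le1$ and $k<n$, and put
$$A=\{r<|z-\ze|<R\},\qquad A'=\{L_0r<|z-\ze|<R/L_0\}.$$

Suppose $A$ contains at most $k$ entries. They are zeros; let $B$ be their Blaschke product and $\psi=\th/B$. By \eqref{near}, the set $\{|\psi|<\frac12\}$ is covered, within an annulus intermediate between $A'$ and $A$, by $k$ disks of bounded hyperbolic radius. A component of this set meeting $A'$ would thus be relatively compact in $A\cap\D$, if $L_0$ is large. This contradicts the minimum principle, since $\psi$ has no zeros in $A$. So $\deg(\th,A')\le k$.

Conversely, suppose $\th=B\psi$, where $\deg B\le k$ and $|\psi|\ge\frac12$ on $A\cap\D$. There $-\log|\psi|$ is harmonic and at most $\log2$, and it vanishes a.e. on $A\cap\T$. So it is at most $\frac1{10}$ on $A'\cap\D$, if $L_0$ is large. As $n\ep+\frac1{10}<\log2$, no point of $A'$ is diffuse. Thus $A'$ contains at most $k$ entries.

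Both assertions follow. Note that $(\mathrm C_d)$ is automatic for diffuse points, and also for zeros in a compact subset of $\D$, thanks to the origin.
\end{proof}

\begin{lem}\label{gain}
Let $s=1/j$ with $j\in\N$, and let $g\in K^s_\th$. Let $(a,\ze)$ be $T$-isolated, $t=|a-\ze|$, and $|z-\ze|\asymp t$. If $T$ is large, then
$$tT\left|\frac{g(z)(1-\ov az)}t\right|^s\lesssim\int_E(g^\sharp)^sdm,\qquad E=\Big\{x\in\T:\ \frac T4\le\Big|\log\frac{|x-\ze|}t\Big|\le\frac T2\Big\}.$$
In particular, taking $z=a$,
\begin{equation}\label{isol}
\la_s(a)\gtrsim tT\big((1-|a|)/t\big)^s.
\end{equation}
\end{lem}

\begin{proof}
For $T/4\le\sigma\le T/2$ the radii $te^{\pm\sigma}$ are free at $\ze$. The function $g(z)(1-\ov az)(z-\ze)^{j-1}$ is holomorphic between the corresponding circles. Cauchy's formula and Lemma \ref{max} give
$$t^j\left|g(z)(1-\ov az)/t\right|\lesssim(te^{-\sigma})^jg^\sharp(x_-)+(te^\sigma)^jg^\sharp(x_+),$$
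where $x_\pm\in\T$ and $|x_\pm-\ze|=te^{\pm\sigma}$. Raise this to the power $s$ and integrate in $\sigma$.
\end{proof}

\section{Small exponents: necessity}

Let $a$ be a zero and $\ell=1-|a|$. Put $w_1=a$, and choose entries $w_2,\dots,w_n$ successively so that $r_j:=\de(a,w_j)$ is at most twice the infimum over the entries not yet chosen. Put
$$r_1=\de(a,a),\qquad\omega(\tau)=\prod_{j<n}\frac{r_j}{r_j+\tau}.$$
We claim that if $r_n/\ell$ is large, then
\begin{equation}\label{lower}
\la_q(a)\gtrsim\int_\ell^{2r_n}\omega(\tau)^qd\tau.
\end{equation}
Indeed, let $\ze=a/|a|$ and $g\in K^q_\th$, and let $\tau\in[\ell,r_n/(4L_0)]$ be free at $\ze$. Every entry with $\de(a,w)<r_n/2$ is among $w_1,\dots,w_{n-1}$. So $g\prod_{j<n}(1-\ov w_jz)$ is holomorphic on $|z-\ze|\le\tau$. The maximum principle and Lemma \ref{max} give $|g(a)|\omega(\tau)\lesssim g^\sharp(x)$ for $x\in\T$ with $|x-\ze|=\tau$. Now integrate the $q$th power. The radii in $[\ell,2r_n]$ that were left out lie in at most $n$ intervals of bounded logarithmic length. Since $\omega(2\tau)\asymp\omega(\tau)$, this proves \eqref{lower}.

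As $(n-1)q\le1$, we have $\omega(\tau)^q\gtrsim\ell/\tau$ for $\tau\ge\ell$. Hence \eqref{lower} gives
\begin{equation}\label{two}
\la_q(a)\gtrsim\ell\log(r_n/\ell),\qquad\la_q(a)\gtrsim r_j\,\omega(r_j)^q\quad(j\le n).
\end{equation}

Let $k=\lfloor1/p\rfloor+1\le n$. Testing with $G_W$, where $W=(w_1,\dots,w_k)$, we get from \eqref{cost}
\begin{equation}\label{upper}
\la_p(a)\lesssim r_k\,\omega(r_k)^p\,\mathcal L.
\end{equation}
Here $\mathcal L=1$ if $1/p\notin\N$, and $\mathcal L=\log(eD/D')$ with $D\asymp r_k$ otherwise.

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(c)} for $p\ne1$]
Suppose $d:=\nu(\th)\le2/p$, that is, $d<n$. Then $(\mathrm C_d)$ holds and $(\mathrm C_{d+1})$ fails. So there is a sequence of zeros $a$ along which $r_{d+1}/\ell\to\infty$. We show that $\la_p(a)/\la_q(a)\to0$ along a subsequence, contrary to (iii).

If $\mathcal L\lesssim\log(er_k/\ell)$, then \eqref{two}, \eqref{upper} and $\omega(\tau)\le2\ell/\tau$ give
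$$\frac{\la_p(a)}{\la_q(a)}\lesssim\log\frac{er_k}\ell\cdot\min\left\{\Big(\frac\ell{r_k}\Big)^q,\ \frac{r_k/\ell}{\log(r_n/\ell)}\right\}\to0.$$

Otherwise $1/p=k-1\ge2$ and, along a subsequence, $D'=o(\ell)$. A subtuple containing $a$ has diameter at least $\ell$, so $\diam(w_2,\dots,w_k)=o(\ell)$. By $(\mathrm C_d)$, there are $d$ entries within $o(\ell)$ of $w_2$, all different from $a$. Hence $r_{d+1}\lesssim t:=r_2$, and $t/\ell\to\infty$. Put
$$T=\inf\big\{|\log(\de(v,w_2)/t)|:\ v\text{ an entry other than }a\big\}.$$
Then
$$\la_q(a)\gtrsim t(\ell/t)^q(T+1).$$
For bounded $T$ this follows from \eqref{two} with $j=2$. For large $T$ it follows from \eqref{isol}, because $(a,w_2/|w_2|)$ is $(T-C)$-isolated.

Choose $v$ for which the infimum is attained up to $1$, and let $V=\de(v,w_2)$. Form a $k$-tuple containing $a$, $w_2$ and $v$, the remaining entries being taken from $w_3,\dots,w_k$. For this tuple $D\lesssim t+V$ and $D'\gtrsim\min(t,V)$. The product of the numbers $\de(a,\cdot)$ over its entries is $\lesssim\ell t^{k-2}D$. So \eqref{cost} gives
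$$\la_p(a)\lesssim t(\ell/t)^p(T+1),$$
and again $\la_p(a)/\la_q(a)\to0$. Thus $\nu(\th)>2/p$, and $(\mathrm C_n)$ holds.

Finally, let $2/p=1/q$ be an odd integer. Then $1/p\notin\N$, so $(\mathrm C_n)$ and \eqref{upper} give $\la_p(a)\lesssim\ell$ for all zeros. If $(a,\ze)$ is $T$-isolated with $T$ large, then $(\mathrm C_n)$ forces $|a-\ze|\asymp\ell$, and \eqref{isol} gives $\la_q(a)\gtrsim\ell T$. By (iii), $T$ is bounded. So $\nu^*(\th)>1$.
\end{proof}

\section{Small exponents: sufficiency}

Assume (c) or (d), and let $f\in K^p_\th$. We shall find countably many functions $G\in K^\infty_\th$ with
\begin{equation}\label{goal}
|f|^2\lesssim\sup|G|\quad\text{a.e. on }\T,\qquad\sum\|G\|_q^q\lesssim\|f\|_p^p.
\end{equation}
We call $\|G\|_q^q$ the {\it cost} of $G$. Since $q<2$, the outer function with modulus $C(\sum|G|^2)^{1/2}$ is then a quasi-square of $f$, by Lemma \ref{outer}.

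\subsection*{Step 1: clusters and necks}
Let $K\subset\Si$ be nonempty, with $0\notin K$ and each of its points taken with full multiplicity. Put $r_K=\diam K$, and let $R_K\le1$ be the $\de$-distance from $K$ to the other entries. Call $K$ a {\it cluster} if $R_K\ge L^3r_K$, where $L\gg L_0$ is a large constant.

Under (c), condition $(\mathrm C_n)$ holds. So for large $L$ every cluster has at least $n$ entries.

Under (d) we have $n=3$, and for large $L$ no cluster has exactly two entries. Indeed, let $K=(a,a')$ with $\ell=1-|a|\le1-|a'|$, and let $t=\de(a,a')\asymp r_K$. By \eqref{upper} and \eqref{lower},
$$\la_1(a)\lesssim\ell\log(et/\ell)\lesssim(\ell t)^{1/2},\qquad\la_{1/2}(a)\gtrsim(\ell t)^{1/2}\log(R_K/t),$$
so $R_K/r_K$ is bounded. Clusters with one entry $a$ may occur; we call them {\it solitary}. By the proof of Lemma \ref{dict}, $-\log|\th/b_a|$ is then at most $\log 2$ within distance $R_K/(2L_0)$ of $a/|a|$, and hence is small at $a$. So $\eta(a)\le\eta_0$ for large $L$.

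We now fix $L$ and let constants depend on it. For each cluster let $\ze_K\in\T$ be the radial projection of one of its points. Define the {\it neck}
$$N_K=\{x\in\T:\ Lr_K\le|x-\ze_K|\le R_K/L\}.$$
All radii in $[Lr_K/2,\,2R_K/L]$ are free at $\ze_K$. Different clusters have disjoint necks, because $x\in N_K$ implies $K=\{w\in\Si:|x-w|\le2\rho(x)\}$.

\subsection*{Step 2: nodes}
Let $l$ be the largest integer less than $1/q$. Thus $l=n-1$ if $1/q\notin\N$, and $l=n-2$ otherwise. A {\it node} is a tuple $W=(w_1,\dots,w_{l+1})$ from $\Si$ such that $\de(w_1,w_i)\le C_0\de(w_1,w_1)$ for $i\le l$. Its {\it center} is $w=w_1$ and its {\it scale} is $t=\diam W$.

Under (c), for any $w,w'\in\Si$ there is a node with center $w$ and scale $\asymp\de(w,w')$. To get it, take $l$ of the entries given by $(\mathrm C_n)$, starting with $w$. Then add $w'$ or, if $w'$ is already used, one more of those entries. Under (d) we have $l=1$, and any two distinct entries form a node.

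For a node $W$ put
$$\phi_W(x)=\frac{t^n}{|x-w|^l\,(|x-w|+t)^{n-l}},\qquad x\in\T.$$
There is a function $G^W\in K^\infty_\th$ with
\begin{equation}\label{node}
|G^W|\gtrsim\phi_W,\qquad\|G^W\|_q^q\lesssim tT_W,
\end{equation}
where $T_W$ is defined as follows. If $1/q\notin\N$, take $G^W=t^nG_W$ and $T_W=1$. If $1/q=n-1$, let $T_W$ be the infimum of $\log(eD/D')$ over the $n$-tuples $(W,v)$, where $v$ is a further entry. Take $G^W=t^{n-1}D\,G_{(W,v)}$ for a nearly optimal $v$. In both cases \eqref{node} follows from Lemma \ref{atom}.

Suppose $T=T_W$ is large, so that $D/D'\ge e^{T-1}$ for every further entry $v$. If $D\ge2t$, then $\de(v,w_i)\ge D/2$ for all $i$, so $D'=t$ and $\de(v,w)\gtrsim te^T$. We call such $v$ {\it far}. The origin is far. If $v$ is not far, it forms with some $n-2$ entries of $W$ a tuple of diameter $\lesssim te^{-T}$.

Further entries that are not far do exist, since otherwise $W$ would be a cluster with $n-1$ entries. If $n\ge4$, any two different $(n-2)$-subtuples of $W$ overlap and cover $W$, so only one of them can have such a small diameter. Thus one of the following holds.

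\smallskip
($\alpha$) The entries that are not far consist of one entry $a$ of $W$ and a cluster $H$. This cluster has at least two entries, $r_H\lesssim te^{-T}$, and $R_H\asymp t$. The pair $(a,\ze_H)$ is $(T-C)$-isolated, and $|a-\ze_H|\asymp t$.

($\beta$) $p=1$, and the entries that are not far form two clusters $H_1,H_2$. Each has at least two entries, $r_{H_i}\lesssim te^{-T}$, and $R_{H_i}\asymp t$.

\smallskip
In both cases the entries that are not far form together a cluster $K_0$, with $r_{K_0}\asymp t$ and $R_{K_0}\gtrsim te^T$. If $1/q$ is odd, then $\nu^*(\th)>1$ rules out ($\alpha$) for large $T$. So {\it $T_W$ is bounded unless $1/p\in\N$}.

\subsection*{Step 3: covering $\T\setminus Y$}
We construct triples $(W,X,Z)$, where $W$ is a node with center $w$ and scale $t$, $X\subset\T$, and $Z\subset\C$. They will have these properties:
\begin{itemize}
\item $m(X)\asymp t$, and $X\cup Z$ lies within $O(t)$ of $w$;
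\item $|1-\ov vz|\gtrsim t$ for all $z\in Z$ and $v\in\Si$;
\item $\Lambda:=\sup_Z|f|\lesssim\inf_Xf^\sharp$;
\item each point of $\T$ lies in at most two of the sets $X$.
\end{itemize}
The third property always comes from Lemma \ref{max}. Each triple contributes the function $\Lambda^2G^W$ to \eqref{goal}. The costs of these functions are summed in Step 4.

\smallskip{\it Necks.} Let $K$ be a cluster that is not solitary. Write $r=r_K$, $R=R_K$, $\ze=\ze_K$ and $\tau=|x-\ze|$. Choose an inner node $W_1\subset K$ of scale $\asymp r$, and an outer node $W_2$ with center in $K$ and scale $\asymp R$. Attach to them the sets
\begin{align*}
X_1&=\{x\in\T:Lr\le\tau\le2Lr\},&Z_1&=\{|z-\ze|=Lr/2\},\\
X_2&=\{x\in\T:R/(2L)\le\tau\le R/L\},&Z_2&=\{|z-\ze|=2R/L\}.
\end{align*}
Expand $f^2$ in a Laurent series about $\ze$, between $Z_1$ and $Z_2$. By Cauchy's estimates, on $N_K$ the terms with exponents $\le-n$ sum to $O(\Lambda_1^2(r/\tau)^n)=O(\Lambda_1^2\phi_{W_1})$. The terms with exponents $\ge-l$ sum to $O(\Lambda_2^2(R/\tau)^l)=O(\Lambda_2^2\phi_{W_2})$.

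If $1/q=n-1$, one term $\beta(z-\ze)^{1-n}$ is left. Take an entry $v\notin K$ at distance $\asymp R$ from $K$. The function $\beta R\,G_{(W_1,v)}$ dominates this term on $N_K$, up to a constant, and its cost is $\lesssim|\beta|^q\log(R/r)$. Cauchy's estimate and Lemma \ref{max} give $|\beta|^q/\tau\lesssim f^\sharp(x)^p$ on $N_K$. So the cost is $\lesssim\int_{N_K}(f^\sharp)^pdm$. These costs sum to $O(\|f\|_p^p)$, since the necks are disjoint.

\smallskip{\it Solitary clusters.} Let $p=1$, $K=\{a\}$ and $\ell=1-|a|$. We use only an outer triple $(W,X_2,Z_2)$, with center $a$ and scale $t\asymp R_K$. It will serve the whole arc $J_K=\{x\in\T:|x-\ze_K|\le R_K/L\}$. The function $(1-\ov az)f$ is holomorphic inside $Z_2$ and is $O(t\Lambda)$ there. By \eqref{cont}, its modulus at $1/\ov a$ is $\asymp\ell|\widetilde f(a)|$. Hence on $J_K$ we have $|f(x)|\lesssim\Lambda+\ell|\widetilde f(a)|/|x-a|$, and so
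$$|f|^2\lesssim\big(\Lambda^2+\ell|\widetilde f(a)|^2/t\big)\phi_W.$$
We therefore add the function $(\ell/t)|\widetilde f(a)|^2G^W$, at a cost $\lesssim(\ell t)^{1/2}T_W|\widetilde f(a)|$. Now
$$(\ell t)^{1/2}T_W\lesssim\la_{1/2}(a)\lesssim\la_1(a).$$
The second inequality is (d). For bounded $T_W$, the first is \eqref{two} with $j=2$. For large $T_W$, no other entry is within $R_K\asymp t$ of $a$, so ($\alpha$) holds with this $a$, and \eqref{isol} applies. By Lemma \ref{hardy}, applied to $\widetilde f$, the added costs sum to $O(\|f\|_1)$.

\smallskip{\it The remaining points.} Since $\rho$ is $1$-Lipschitz, we can partition $\T\setminus Y$ into arcs $X$ on each of which the length of $X$ is at most $\rho$ and is comparable to $\rho$. Keep those arcs that contain a point $x$ lying in no neck and in no $J_K$. For such $x$, put $\rho=\rho(x)$ and pick $w\in\Si$ with $|x-w|\le2\rho$.

Some $w'\in\Si$ satisfies $L^{-2}\rho\le\de(w,w')\le L^2\rho$. For otherwise the set $K=\{w':\de(w,w')<L^{-2}\rho\}$ would contain $w$, and we would have $r_K\le2L^{-2}\rho$, $R_K\ge(L^2-1)\rho$ and $\rho/2\le|x-\ze_K|\le3\rho$. Then $K$ would be a cluster with $x\in N_K$.

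Thus there is a node $W$ with center $w$ and scale $\asymp\rho$. Under (d), the case where $w'$ is the entry $w$ itself needs a comment. In that case some other entry lies within $L^6\de(w,w)$ of $w$, since otherwise $\{w\}$ would be solitary and $x\in J_{\{w\}}$. We use that entry to form $W$. Take the triple $(W,X,X)$. Since $\phi_W\gtrsim1$ on $X$, we have $|f|^2\lesssim\Lambda^2\phi_W$ there.

\subsection*{Step 4: summing the costs}
By \eqref{node}, a triple costs $O(\Lambda^ptT_W)$. The triples with $T_W$ below any fixed bound cost altogether
$$\lesssim\sum\int_X(f^\sharp)^pdm\lesssim\|f\|_p^p.$$

Now let $T=T_W$ be large, so that $1/p\in\N$. We claim that
\begin{equation}\label{big}
\Lambda^ptT\lesssim\int_N(f^\sharp)^pdm,
\end{equation}
where $N$ is the union of the necks of $K_0$ and $H$ in case ($\alpha$), and of $K_0$, $H_1$ and $H_2$ in case ($\beta$).

In case ($\alpha$), the points $z\in Z$ satisfy $|z-\ze_H|\asymp t$ and $|1-\ov az|\asymp t$. So \eqref{big} follows from Lemma \ref{gain} with $s=p$, because the set $E$ there lies in $N$.

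In case ($\beta$), let $T/4\le\sigma\le T/2$. Apply Cauchy's formula to $f$ on the disk $|z-\ze_{H_1}|<te^\sigma$, with the two disks $|z-\ze_{H_i}|\le te^{-\sigma}$ removed. With Lemma \ref{max}, this gives
$$t\Lambda\lesssim te^{-\sigma}\big(f^\sharp(x_1)+f^\sharp(x_2)\big)+tf^\sharp(x_0),$$
where $x_0,x_1,x_2\in\T$ lie on the three bounding circles, and hence in $N$. Integrating in $\sigma$ yields \eqref{big}.

A given neck $N_K$ appears in \eqref{big} for only boundedly many triples. Indeed, such a triple has $t\asymp r_K$ or $t\asymp R_K$. Its set $X$ has measure $\asymp t$ and lies within $O(t)$ of $\ze_K$, and the sets $X$ have bounded overlap. As the necks are disjoint, these triples also cost $O(\|f\|_p^p)$ in total.

\subsection*{Step 5: the set $Y$}
Let $x$ be a density point of $Y$, and let $J$ be an arc centered at $x$ of small length $t$. Then $J$ contains $n$ points of $Y$ at mutual distances $\asymp t$. Approximating them by entries, we get an $n$-tuple $W$ such that $|t^nG_W|\gtrsim1$ on $J$. By \eqref{cost}, $t^nG_W$ costs $O(t)$.

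For $j\in\Z$, let $Y_j=\{x\in Y:2^j<|f(x)|\le2^{j+1}\}$. By Vitali's theorem, $Y_j$ is covered up to a null set by such arcs, of total measure at most $2m(Y_j)$. The corresponding functions $4^jt^nG_W$ dominate $|f|^2$ on $Y_j$, up to a constant. Their total cost is $\lesssim\sum_j2^{jp}m(Y_j)\le\|f\|_p^p$.

This establishes \eqref{goal} and completes the proof of Theorem \ref{main}.\qed

\section{Discussion}

(1) In Section 7, condition (d) served only to deal with clusters of one or two entries. Hence $\nu(\th)\ge3$ is sufficient for quasi-squares when $p=1$.

(2) If $\th$ has finitely many zeros, for instance if it is singular, then $K^p_\th$ admits quasi-squares for every $p$. If $\th$ has no simple zeros, then (b) holds, so $\mathcal C_1(\th)\subset\mathcal C_2(\th)$. Such a $\th$ need not be one-component, in contrast with the equality of classes studied in \cite{A,L,M}. In the other direction, Lemma \ref{log} shows that $Q_2(\th)\ge\pi^{-1}\log(1/\eta(a))$ at every zero $a$. So $Q_2(\th)=\infty$ for every infinite thin Blaschke product, that is, whenever $(1-|a_k|^2)|\th'(a_k)|\to1$.

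(3) Let $\th$ be the Blaschke product with zeros $a_k=1-2^{-k^2}$. It is thin, so $p=2$ fails. For $L>3$, every disk in the definition of $\nu$ contains infinitely many zeros, so $\nu(\th)=\infty$. Taking $\ze=1$ shows that $\nu^*(\th)=1$. By Theorem \ref{main} and (1), quasi-squares exist exactly when $p\notin\{2,\frac23,\frac25,\dots\}$.

(4) Two questions remain. First, the criterion (d) still involves the extremal quantity $\la_{1/2}(a)$, and a more geometric form of it would be welcome. Second, we have found the exact value of $Q_p$ only for $p=4$. Is the lower bound in Theorem \ref{const}, which comes from a single Blaschke factor, exact for all $p>2$?

\end{document}
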